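\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\DISC}{\mathrm{DISC}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ex}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\Pr}{\mathbb{P}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Smoothed Analysis of the Koml\'os Problem:\\ Rademacher Noise, One Row at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
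For $M\in\mathbb{R}^{d\times n}$, write $\DISC(M):=\min_{\bx\in\{-1,1\}^n}\|M\bx\|_\infty$. Aigner-Horev, Hefetz, and Trushkin proved that if the columns of $M$ have Euclidean norm at most one, $R$ is a matrix of independent uniform signs, $d=\omega(1)$, and $n=\omega(d\log d)$, then $\DISC(M+R/\sqrt d)\le 8d^{-1/2}$ asymptotically almost surely. We give a short elementary proof, which also replaces $8$ with the optimal constant $2$. The rows of $R$ are exposed one at a time, and the Sauer--Shelah lemma reduces each step to a variance computation on a full discrete cube. The proof uses no local limit estimate and no result from Discrepancy Theory; in particular, it does not use the Gram--Schmidt walk.
\end{abstract}

\section{Introduction}

For a real $d\times n$ matrix $M$, the quantity $\DISC(M):=\min_{\bx\in\{-1,1\}^n}\|M\bx\|_\infty$ is called its \emph{discrepancy}. We say that $M$ is a \emph{Koml\'os matrix} if none of its columns has Euclidean norm exceeding one. Koml\'os conjectured that such matrices have bounded discrepancy. This was recently confirmed by Guo, Fang, and Lu~\cite{GFL}; see Karingula and Lovett~\cite{KL} for an elementary proof.

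Random matrices with many columns do far better than this worst-case bound suggests. Potukuchi~\cite{P18} showed that a uniformly random $0/1$-matrix has discrepancy at most one asymptotically almost surely (a.a.s.) once $n\ge Cd\log d$, although its columns have norm of order $\sqrt d$. Altschuler and Niles-Weed~\cite{ANW} extended this to Bernoulli entries of any bias.

Bansal, Jiang, Meka, Singla, and Sinha~\cite{BJMSS} found the same phenomenon in the \emph{smoothed} setting, in which noise is added to an arbitrary Koml\'os matrix. For Gaussian noise of variance $1/d$ per entry and $n=\omega(d\log d)$, they proved that the discrepancy is a.a.s.\ at most $1/\mathrm{poly}(d)$; their analysis was refined by Bednorz and Godlewski~\cite{BG}. They also asked about discrete noise. Aigner-Horev, Hefetz, and Trushkin gave the following answer, in which a \emph{Rademacher} matrix (or vector) is one whose entries are independent and uniform in $\{-1,1\}$.

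\begin{theorem}[\cite{AHT}]\label{thm:AHT}
Suppose that $d=\omega(1)$ and $n=\omega(d\log d)$. If $M\in\mathbb{R}^{d\times n}$ is a Koml\'os matrix and $R$ is a $d\times n$ Rademacher matrix, then a.a.s.\ $\DISC(M+R/\sqrt d)\le 8d^{-1/2}$.
\end{theorem}

The resolution of the Koml\'os conjecture does not supersede this theorem, since applying it to $M+R/\sqrt d$ gives only the bound $O(1)$.

\subsection{Our contribution}

We give a short proof of Theorem~\ref{thm:AHT}. The argument depends on the seed matrix only through its Frobenius norm $\|\cdot\|_F$, and we state the result accordingly.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $d\ge1$, $n\ge 2$, and $A\in\mathbb{R}^{d\times n}$, a $d\times n$ Rademacher matrix $R$ satisfies
\[
\Pr\big[\DISC(A+R)>2\big]\le C\left(d+\frac{\|A\|_F^2}{n}\right)\frac{\log n}{n}.
\]
\end{theorem}

To obtain Theorem~\ref{thm:AHT}, take $A=\sqrt d\,M$, so that $\|A\|_F^2\le dn$. Then $\DISC(M+R/\sqrt d)\le 2d^{-1/2}$ except with probability $O(d\log n/n)$. Writing $n=\kappa d$ with $\kappa=\omega(\log d)$, we have $d\log n/n=(\log d+\log\kappa)/\kappa=o(1)$.

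\begin{remark}{\bf The constant.}
The constant $2$ cannot be lowered, even for $M=0$. If $n$ is even, then all entries of $R\bx$ are even, and $R\bx=\mathbf 0$ means that every row of $R$ differs from $\bx$ in exactly $n/2$ places. This forces all rows to have the same product of entries. Hence $\DISC(R)\ge2$ with probability at least $1-2^{1-d}$.
\end{remark}

\begin{remark}{\bf Bernoulli noise.}\label{rem:Ber}
Let $U$ be the all-ones matrix, so that $B=(U+R)/2$ is a uniformly random $0/1$-matrix. The matrix $A=2\sqrt d\,M+U$ satisfies $\|A\|_F^2\le 9dn$ and $M+B/\sqrt d=(A+R)/(2\sqrt d)$. Thus, under the hypotheses of Theorem~\ref{thm:AHT}, a.a.s.\ $\DISC(M+B/\sqrt d)\le d^{-1/2}$. This answers the case $p=1/2$ of the question on Bernoulli noise that closes~\cite{AHT}.
\end{remark}

\subsection{Our approach}

The only earlier proof of Theorem~\ref{thm:AHT} known to us is that of~\cite{AHT}. Like the Gaussian arguments of~\cite{BJMSS,BG}, it applies the second moment method to all $d$ rows at once. This requires a subgaussian distribution on sign vectors, supplied by the analysis of the Gram--Schmidt walk~\cite{HSSZ}. It also requires asymptotics for the joint law of $\la\br,\bx\ra$ and $\la\br,\bx'\ra$, where $\br$ is a row of $R$, that remain accurate after being multiplied over $d$ rows.

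We instead expose the rows in turn, and record only the \emph{number} of sign vectors that satisfy all rows seen so far. Since $n=\omega(d\log n)$, we can afford to lose a polynomial factor in a typical row, so crude estimates suffice. The obstacle is that nothing is known about the structure of the surviving set. However, by the Sauer--Shelah lemma, half of any large set can be cut into blocks, each of which projects bijectively onto a full cube of dimension about $n/4$. Within a block, the seed matrix and the noise outside the cube's coordinates merely shift the value that the remaining noise has to hit. This shift depends on the sign vector in an unknown way, but on a full cube Parseval's identity handles any such dependence.

Several ingredients have precedents. Adding one constraint at a time to a large subset of the cube is a standard strategy for the Ising perceptron; see Talagrand~\cite{Tal}, Xu~\cite{Xu}, and Nakajima and Sun~\cite{NS}. There the constraints are at scale $\sqrt n$, whereas ours have constant width. Brody and Chakrabarti~\cite{BC} used shattering to pass from a large set to a smaller full cube in their work on the Gap-Hamming problem. Averages over Hamming spheres whose radius depends on the centre were studied through Krawtchouk polynomials by Harrow, Kolla, and Schulman~\cite{HKS}, and Lemma~\ref{lem:cube} is in that spirit. Finally, weighting events by the reciprocals of their probabilities is a common second moment device, a form of which appears in~\cite{BG}. No result of these papers is used below.

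\section{Preliminaries}

Write $Q_n:=\{-1,1\}^n$. Logarithms are natural, and all constants implicit in $O(\cdot)$ are absolute.

\subsection{Key tools}

We use three textbook results. The first is Hoeffding's inequality~\cite{Hoe}: if $\ba\in\mathbb{R}^n$ is non-zero, $\br$ is a Rademacher vector, and $\lambda>0$, then
\begin{equation}\label{eq:Hoeffding}
\Pr\big[\la\ba,\br\ra\ge\lambda\big]\le\exp\left(-\frac{\lambda^2}{2\|\ba\|_2^2}\right).
\end{equation}

The second is Parseval's identity. For $T\subseteq[m]$ and $f:Q_m\to\mathbb{R}$, put $\chi_T(\bx):=\prod_{j\in T}x_j$ and $\widehat f(T):=\Ex[f\chi_T]$, the expectation being over the uniform measure on $Q_m$. Then $\Ex[f^2]=\sum_T\widehat f(T)^2$, and so $\Var f=\sum_{T\neq\emptyset}\widehat f(T)^2$.

The third is the Sauer--Shelah lemma. Call $F\subseteq Q_n$ an \emph{$m$-block} if there is a set $J\subseteq[n]$ of size $m$ such that the restriction $\bx\mapsto(x_j)_{j\in J}$ is a bijection from $F$ onto $\{-1,1\}^J$.

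\begin{theorem}[\cite{Sauer,Shelah}]\label{thm:SS}
Every subset of $Q_n$ with more than $\sum_{j<m}\binom nj$ elements contains an $m$-block.
\end{theorem}

\subsection{Estimates for one layer of the cube}

The numbers $c_j$ below are values of normalised Krawtchouk polynomials. The little we need about them can be proved directly.

\begin{lemma}\label{lem:layer}
Let $N\ge2$ and $s$ be integers of the same parity with $|s|\le N/2$. Let $\bz$ be uniform in $\Lambda:=\{\bz\in Q_N:\sum_i z_i=s\}$, and set $c_j:=\Ex[z_1\cdots z_j]$. Then
\[
\text{\rm(i)}\quad |\Lambda|\ge\frac{2^Ne^{-s^2/N}}{N+1},
\qquad\qquad
\text{\rm(ii)}\quad \sum_{j=1}^{N-1}c_j^2=O\left(\frac{s^2+N}{N^2}\right).
\]
\end{lemma}

\begin{proof}
Each member of $\Lambda$ has $u:=(N+s)/2$ positive and $v:=(N-s)/2$ negative entries. The most likely value of $\mathrm{Bin}(N,u/N)$ is $u$, so (i) follows from
\[
\frac1{N+1}\le\binom Nu\Big(\frac uN\Big)^u\Big(\frac vN\Big)^v
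=\frac{|\Lambda|}{2^N}\Big(1+\frac sN\Big)^u\Big(1-\frac sN\Big)^v\le\frac{|\Lambda|}{2^N}\,e^{s^2/N}.
\]

For (ii), let $\bz'$ be an independent copy of $\bz$, and let $Y$ count the indices $i$ with $z_i=1$ and $z'_i=-1$. The two vectors differ in exactly $2Y$ places $i_1<\dots<i_{2Y}$. Put $i_0:=0$ and $i_{2Y+1}:=N+1$, so that $\prod_{i\le j}z_iz_i'=(-1)^\ell$ for $i_\ell\le j<i_{\ell+1}$. Given $Y$, the set of these places is a uniformly random subset of $[N]$ of size $2Y$. The gaps $i_{\ell+1}-i_\ell$ therefore form a uniformly random composition of $N+1$ into $2Y+1$ positive parts, and each has conditional mean $(N+1)/(2Y+1)$. Hence
\begin{equation}\label{eq:gaps}
\sum_{j=0}^Nc_j^2=\Ex\sum_{j=0}^N\prod_{i\le j}z_iz_i'
=\Ex\sum_{\ell=0}^{2Y}(-1)^\ell(i_{\ell+1}-i_\ell)=\Ex\frac{N+1}{2Y+1}.
\end{equation}
We have $\Pr[Y=y]=\binom uy\binom v{v-y}/\binom Nv$. For $k\in\{1,2\}$, Vandermonde's identity gives
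\[
\Ex\frac{Y!}{(Y+k)!}
=\frac{u!}{(u+k)!}\sum_{y\ge0}\frac{\binom{u+k}{y+k}\binom v{v-y}}{\binom Nv}
\le\frac{u!}{(u+k)!}\cdot\frac{\binom{N+k}{v+k}}{\binom Nv}
=\prod_{i=1}^k\frac{N+i}{(u+i)(v+i)}\le\theta^k,
\]
where $\theta:=N/(uv)=4N/(N^2-s^2)$. Since $\frac1{2Y+1}\le\frac1{2(Y+1)}+\frac1{(Y+1)(Y+2)}$, the right hand side of~\eqref{eq:gaps} is at most
\[
(N+1)\Big(\frac\theta2+\theta^2\Big)=2+O\left(\frac{s^2+N}{N^2}\right).
\]
Subtracting $c_0^2+c_N^2=2$ proves (ii).
\end{proof}

\section{Proof of the main result -- Theorem~\ref{thm:main}}

The theorem follows by iterating a statement about a single row.

\begin{claim}\label{clm:row}
There is an absolute constant $K$ for which the following holds for all sufficiently large $n$. Let $S\subseteq Q_n$ satisfy $|S|\ge2^ne^{-n/10}$, let $2\sqrt{n\log n}\le L\le n/24$, and let $\tau:S\to[-L,L]$ be any function. If $\br\in Q_n$ is a Rademacher vector, then with probability at least $1-KL^2/n^2$,
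\[
\big|\{\bx\in S:|\la\br,\bx\ra-\tau(\bx)|\le2\}\big|\ge|S|\,e^{-KL^2/n}.
\]
\end{claim}

\begin{proof}[\bf Claim~\ref{clm:row} implies Theorem~\ref{thm:main}]
Let $\ba_i$ and $\br_i$ be the $i$th rows of $A$ and $R$, and set
\[
L_i:=2\sqrt{(n+\|\ba_i\|_2^2)\log n},\qquad
\eta:=\frac1{n^2}\sum_{i=1}^dL_i^2=4\left(d+\frac{\|A\|_F^2}n\right)\frac{\log n}n.
\]
We must bound the failure probability by $O(\eta)$, so we may assume that $\eta$ is below a suitably small absolute constant. Then $n$ is large, $d\le n$, $K\eta\le1/20$, and $L_i\le\sqrt\eta\,n\le n/24$ for every $i$. Define
\begin{align*}
S_0&:=\{\bx\in Q_n:|\la\ba_i,\bx\ra|\le L_i\text{ for all }i\in[d]\},\\
S_i&:=\{\bx\in S_{i-1}:|\la\ba_i+\br_i,\bx\ra|\le2\}\qquad(i\in[d]).
\end{align*}
By~\eqref{eq:Hoeffding} and a union bound, $|S_0|\ge(1-2d/n^2)2^n\ge2^{n-1}$.

Say that step $i$ \emph{succeeds} if $|S_i|\ge|S_{i-1}|e^{-KL_i^2/n}$. If $0\le i\le d$ and the first $i$ steps succeed, then
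\begin{equation}\label{eq:large}
|S_i|\ge2^{n-1}e^{-K\eta n}\ge2^ne^{-n/10}.
\end{equation}
Condition on any outcome of $\br_1,\dots,\br_{i-1}$ for which the first $i-1$ steps succeed. This fixes $S_{i-1}$ and leaves $\br_i$ Rademacher. By~\eqref{eq:large}, Claim~\ref{clm:row} applies with $S=S_{i-1}$, $L=L_i$, and $\tau(\bx)=-\la\ba_i,\bx\ra$. So step $i$ is the first to fail with probability at most $KL_i^2/n^2$, and all steps succeed with probability at least $1-K\eta$. In that case $S_d\ne\emptyset$ by~\eqref{eq:large}, and every $\bx\in S_d$ satisfies $\|(A+R)\bx\|_\infty\le2$.
\end{proof}

To prove Claim~\ref{clm:row}, we first treat sets that fill at least half of a cube. It is essential that the target function is arbitrary.

\begin{lemma}\label{lem:cube}
Let $m\ge3$, let $X\subseteq Q_m$ satisfy $|X|\ge2^{m-1}$, let $\sqrt{m\log m}\le L\le m/3$, and let $t:X\to[-L,L]$ be any function. If $\br\in Q_m$ is a Rademacher vector, then with probability $1-O(L^2/m^2)$,
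\[
\big|\{\bx\in X:|\la\br,\bx\ra-t(\bx)|\le2\}\big|\ge2^me^{-O(L^2/m)}.
\]
\end{lemma}

\begin{proof}
For each $\bx\in X$, choose an integer $s_\bx\equiv m+1\pmod 2$ with $|s_\bx-t(\bx)|\le1$. Note that $|s_\bx|\le L+1\le(m+1)/2$. Set
\[
W_\bx:=\Big\{\bz\in Q_m:\sum_jz_j\in\{s_\bx-1,s_\bx+1\}\Big\},\qquad
f_\bx:=\frac{2^m}{|W_\bx|}\mathbf 1_{W_\bx}.
\]
The coefficient $\widehat{f_\bx}(T)$ is the average of $\chi_T$ over $W_\bx$. By symmetry it depends on $T$ only through $|T|$; denote it by $g_{|T|}(\bx)$. Deleting the last coordinate maps the layer of $Q_{m+1}$ with coordinate sum $s_\bx$ bijectively onto $W_\bx$. Lemma~\ref{lem:layer}, with $N=m+1$ and $s=s_\bx$, therefore gives
\begin{equation}\label{eq:two-bounds}
\max f_\bx\le(m+2)e^{(L+1)^2/m}=e^{O(L^2/m)}
\qquad\text{and}\qquad
\sum_{j=1}^mg_j(\bx)^2=O(L^2/m^2),
\end{equation}
where we used $L^2\ge m\log m$. Extend each $g_j$ to $Q_m$ by setting it to zero outside $X$.

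Writing $\br\circ\bx$ for the coordinatewise product, consider the weighted count
\[
Z(\br):=2^{-m}\sum_{\bx\in X}f_\bx(\br\circ\bx).
\]
For fixed $\bx$, the vector $\br\circ\bx$ is uniform in $Q_m$, and $\chi_T(\br)=\chi_T(\br\circ\bx)\chi_T(\bx)$. It follows that $\Ex Z=|X|/2^m\ge1/2$ and that
\[
\widehat Z(T)=2^{-m}\sum_{\bx\in X}\widehat{f_\bx}(T)\chi_T(\bx)=\widehat{g_{|T|}}(T).
\]
Applying Parseval's identity, first to $Z$ and then to each $g_j$, we obtain
\begin{equation}\label{eq:variance}
\Var Z=\sum_{j=1}^m\sum_{|T|=j}\widehat{g_j}(T)^2\le\sum_{j=1}^m\Ex[g_j^2]
=2^{-m}\sum_{\bx\in X}\sum_{j=1}^mg_j(\bx)^2=O(L^2/m^2).
\end{equation}
By Chebyshev's inequality, $Z\ge1/4$ with probability $1-O(L^2/m^2)$. When this happens, the first bound in~\eqref{eq:two-bounds} shows that $f_\bx(\br\circ\bx)\neq0$ for at least $2^me^{-O(L^2/m)}$ vectors $\bx\in X$. Each of them satisfies $\la\br,\bx\ra=s_\bx\pm1$, and hence $|\la\br,\bx\ra-t(\bx)|\le2$.
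\end{proof}

\begin{proof}[\bf Proof of Claim~\ref{clm:row}]
Let $m:=\lceil n/4\rceil$. A vector with fewer than $m$ negative entries has coordinate sum exceeding $n/2$. So, by~\eqref{eq:Hoeffding} and since $n$ is large,
\[
\sum_{j<m}\binom nj\le2^ne^{-n/8}\le\frac{|S|}2.
\]
By Theorem~\ref{thm:SS}, we can keep removing $m$-blocks from $S$ as long as more than half of $S$ remains. This yields disjoint $m$-blocks, chosen without reference to $\br$, that cover at least half of $S$.

Fix one of these blocks $F$, with coordinate set $J$, and expose the entries $r_j$ with $j\notin J$. For $\bx\in F$, put
\[
t(\bx):=\tau(\bx)-\sum_{j\notin J}r_jx_j,
\qquad\text{so that}\qquad
\la\br,\bx\ra-\tau(\bx)=\sum_{j\in J}r_jx_j-t(\bx).
\]
Let $X:=\{\bx\in F:|t(\bx)|\le2L\}$. By~\eqref{eq:Hoeffding}, a given $\bx\in F$ lies outside $X$ with probability at most $2e^{-L^2/(2n)}\le2/n^2$. By Markov's inequality, $|X|\ge2^{m-1}$ with probability at least $1-4/n^2$.

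Condition on such an outcome of the exposed entries, and identify $F$ with $Q_m$ by restricting to $J$. Now $X$ and $t$ are fixed, while $(r_j)_{j\in J}$ is still a Rademacher vector. As $\sqrt{m\log m}\le2L\le m/3$, Lemma~\ref{lem:cube} applies with $2L$ in place of $L$. Altogether, except with probability $4/n^2+O(L^2/m^2)=O(L^2/n^2)$, at least an $e^{-O(L^2/n)}$ fraction of the vectors $\bx\in F$ satisfy $|\la\br,\bx\ra-\tau(\bx)|\le2$. Call $F$ \emph{good} in this case.

The expected proportion of blocks that are not good is $O(L^2/n^2)$. By Markov's inequality, with probability $1-O(L^2/n^2)$ at least half of the blocks are good. The good blocks then cover at least $|S|/4$ vectors, and so they contain at least $|S|e^{-O(L^2/n)}$ vectors of the required kind.
\end{proof}

\section{Concluding remarks}

We used a single parameter $L$ to control both the loss and the failure probability of a step. Separating the two roles shows that $n\ge C'd\log d$, for a large absolute constant $C'$, already suffices in Theorem~\ref{thm:AHT}. Indeed, by Lemma~\ref{lem:layer}(ii), the variance in~\eqref{eq:variance} is $O(m^{-2})\cdot2^{-m}\sum_{\bx\in X}(t(\bx)^2+m)$. If $|\tau|\le b$ in Claim~\ref{clm:row}, then $\Ex[t(\bx)^2]\le b^2+n$ in its proof, so its failure probability improves to $O((b^2+n)/n^2)$. Now let $A=\sqrt d\,M$. By Markov's inequality, at least half of all $\bx\in Q_n$ satisfy $\|A\bx\|_2^2\le2dn\le n^2$. At least $2^{n-1}(n+1)^{-d}$ of these share the same values $b_i:=\lceil|\la\ba_i,\bx\ra|\rceil$ for all $i\in[d]$, and $\sum_ib_i^2=O(dn)$. Take these vectors as $S_0$, and set $L_i:=b_i+2\sqrt{n\log n}$. As long as the steps succeed, we have $|S_i|\ge 2^ne^{-O(d\log n)}\ge2^ne^{-n/10}$, and the total failure probability is $O(d/n)$.

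Our proof uses the symmetry of the noise, through the fact that $\br\circ\bx$ is uniform for every $\bx$. For this reason Remark~\ref{rem:Ber} covers only unbiased Bernoulli noise. The following would be a step towards the general question raised in~\cite{AHT}.

\begin{question}
Does Claim~\ref{clm:row} have an analogue for a row of independent centred $\mathrm{Ber}(p)$ entries with $p=o(1)$?
\end{question}

\end{document}
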